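\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vn}{\mathbf n}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ob}{\overline\Omega}
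\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Entropy-bounded solutions with degenerate transport coefficients]{Well-posedness and global expansion of entropy-bounded solutions to the vacuum free boundary problem of the Navier--Stokes--Fourier equations with degenerate transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous, heat-conducting polytropic gas in $\bR^3$ that is separated from vacuum by a free boundary. The viscosities and the heat conductivity are proportional to $\theta^\alpha$, so for $\alpha>0$ they vanish on the boundary together with the temperature $\theta$. Put $\delta_*=1/((1+\alpha)(\gamma-1))$, where $\gamma$ is the adiabatic exponent.

Under Fourier's law we prove that: (1) for $0\le\alpha\le\gamma/(\gamma-1)$, the problem is locally well-posed with bounded entropy, for large data and without symmetry, when the density decays like the power $\delta_*$ of the distance to the boundary; (2) the upper bound on $\alpha$ is sharp for this decay rate, and for $\alpha\le1/(\gamma-1)$ no other rate is compatible with bounded entropy; (3) for a monatomic gas, global expanding solutions exist for every $0<\alpha\le3/2$. If $\alpha>1$, they arise from all admissible data with a strong enough expansion, and their entropy is bounded uniformly in time. If $\alpha\le1$, they arise from data near a separable profile after a finite-dimensional correction of the velocity. In spherical symmetry no correction is needed for hard spheres or Maxwell molecules.

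The local theory also covers the non-divergence heat term considered by Liu and Yuan, and supplies the solutions whose boundary behavior they described.
\end{abstract}

\keywords{compressible Navier--Stokes equations, vacuum free boundary, bounded entropy, degenerate viscosity, Schauder estimates}
\subjclass[2020]{35Q30, 35R35, 35K65, 76N10}
\maketitle

\section{Introduction and main results}

\subsection{Equations}
Consider a gas that fills a bounded domain $\Omega(t)\subset\bR^3$ and is surrounded by vacuum. Its density $\rho$, velocity $u$ and temperature $\theta$ are functions of $(y,t)$ satisfying
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\dv(\theta^\alpha\bS\nabla u),\\
&c_v\big((\rho\theta)_t+\dv(\rho u\theta)\big)+p\dv u
=\theta^\alpha\bS\nabla u:\nabla u+\bar\kappa\,\theta^{\alpha-\beta}\dv(\theta^\beta\nabla\theta).
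\end{aligned}\right.
\end{equation}
Here $\bS M=\bar\mu(M+M^\top)+\bar\lambda(\tr M)I$, and the constants satisfy
\[
\bar\mu>0,\quad 2\bar\mu+3\bar\lambda\ge0,\quad \bar\kappa>0,\quad\alpha\ge0,\quad\beta\in\{0,\alpha\}.
\]
The choice $\beta=\alpha$ is Fourier's law with conductivity $\bar\kappa\theta^\alpha$. The choice $\beta=0$ gives the heat term $\bar\kappa\theta^\alpha\Delta\theta$ of \cite{LY22}. The pressure and the entropy are
\[
p=R\rho\theta,\qquad s=c_v\log(\theta/\rho^{\gamma-1})+\text{const},\qquad R=c_v(\gamma-1),\quad c_v>0,\quad\gamma>1.
\]
By a \emph{monatomic gas} we mean the case $\beta=\alpha$, $\gamma=5/3$, $2\bar\mu+3\bar\lambda=0$, which is produced by the Chapman--Enskog expansion \cite{CC}. Hard spheres have $\alpha=1/2$, Maxwell molecules have $\alpha=1$, and soft potentials have $\alpha>1$.

The boundary $\Gamma(t)=\partial\Omega(t)$ moves with the gas, and
\begin{equation}\label{BC}
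\begin{gathered}
\rho=\theta=0,\quad(\theta^\alpha\bS\nabla u-pI)\vn=0\quad\text{on }\Gamma(t),\\
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)\quad\text{in }\Omega:=\Omega(0),
\end{gathered}
\end{equation}
where $\vn$ is the outer unit normal. Once the density vanishes on $\Gamma(t)$, bounded entropy forces the condition $\theta=0$.

We introduce
\[
w=\theta^{1+\beta},\quad a=\frac{\alpha}{1+\beta},\quad b=\frac{\beta}{1+\beta},\quad
\Phi(w)=\int_1^w\zeta^{-a}d\zeta,\quad k_0=\frac{c_v}{\bar\kappa},\quad k_1=\frac{1+\beta}{\bar\kappa}.
\]
Multiplied by $k_1\theta^{\beta-\alpha}$, the temperature equation becomes
\begin{equation}\label{weq}
k_0\big((\rho\Phi(w))_t+\dv(\rho u\Phi(w))\big)=\Delta w+k_1\big(w^b\bS\nabla u:\nabla u-R\rho w^{1-a}\dv u\big).
\end{equation}
This suggests that $w$ vanishes linearly on $\Gamma(t)$. The entropy is then bounded precisely when the density decays with the exponent
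\begin{equation}\label{dstar}
\delta_*=\frac1{(1+\beta)(\gamma-1)}.
\end{equation}

Let $\Omega$ be a bounded connected $C^{1,\sigma}$ domain and $\Gamma=\partial\Omega$. A \emph{defining function} is a function in $C^{1,\sigma}(\Ob)$ that is positive in $\Omega$, vanishes on $\Gamma$, and has nonzero gradient on $\Gamma$. Given $\delta>0$, put $\ell=\delta-a$ and $m=2+\ell$. Our assumptions on the data are
\begin{gather}
w_0:=\theta_0^{1+\beta}\text{ is a defining function},\quad \rho_0=gw_0^\delta,\quad 0<g\in C^\sigma(\Ob),\quad u_0\in C^{1,\sigma}(\Ob),\label{H1}\\
0<\sigma<\min\{1,1+\ell\},\qquad \varpi:=\rho_0\theta_0^{1-\alpha}=gw_0^{\delta+1-a-b}\in C^\sigma(\Ob),\label{H2}\\
(\bS\nabla u_0-R\varpi I)\vn=0\quad\text{on }\Gamma.\label{H3}
\end{gather}
Condition \eqref{H2} holds for small $\sigma$ exactly when $\delta+1-a-b\ge0$ and $\ell>-1$. If $\alpha\le1$, every $\delta>0$ is allowed. Moreover
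\begin{equation}\label{range}
\delta_*+1-a-b=\frac1{1+\beta}\Big(\frac{\gamma}{\gamma-1}-\alpha\Big).
\end{equation}
Thus $\delta=\delta_*$ is allowed for $\alpha<\gamma/(\gamma-1)$, and under Fourier's law also for $\alpha=\gamma/(\gamma-1)$.

\subsection{Literature review}
In the presence of vacuum, it is difficult to construct solutions with bounded entropy. For compactly supported density, classical solutions of the Cauchy problem blow up in finite time (Xin \cite{Xin}), and in general they do not exist in inhomogeneous Sobolev spaces even for a short time (Li, Wang and Xin \cite{LWX}). When the vacuum occurs only at infinity and the density decays slowly, bounded entropy can be propagated; see Li and Xin \cite{LX}, and Duan, Xin and Zhu \cite{DXZ} for degenerate viscosities.

For a gas of bounded extent one is led to the free boundary problem. For the isentropic Euler equations, the local theory is due to Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM}, and global expanding flows were found by Had\v zi\'c and Jang \cite{HJ}. For \eqref{NS} with \emph{constant} coefficients, Liu and Yuan \cite{LY19} constructed local entropy-bounded solutions in a periodic slab, and Chen, Huang, Wang and Wei \cite{CHWW} gave a local theory in conormal spaces. Global spherically symmetric solutions with constant shear viscosity and no heat conduction were obtained in \cite{LY19b}. For viscosities that vanish on the boundary, the results on strong solutions that we know concern barotropic flows. They include the two-dimensional Saint-Venant system \cite{LWX2}, and the spherically symmetric global solutions of Chen, Zhang and Zhu \cite{CZZ} and of Hu, Xin and Yuan \cite{HXY}.

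The work closest to ours is that of Liu and Yuan \cite{LY22}, who took up the case $0\le\alpha\le1/(\gamma-1)$. Without heat conduction they proved non-existence theorems. With heat conduction and $\beta=0$ they showed that a spherically symmetric classical solution, \emph{if it exists}, has bounded entropy only when $\delta=1/(\gamma-1)$. They presented these results as a first step towards a well-posedness theory with degenerate, temperature-dependent coefficients. We know of no existence theorem for \eqref{NS}--\eqref{BC} with $\alpha>0$, even locally in time. This paper provides such a theory for heat-conducting flows.

\subsection{Main results}
A \emph{solution} on $[0,T]$ consists of a flow map $\eta\in C^1([0,T];C^1(\Ob))$ and a continuous temperature, positive in $\Omega(t)$ and zero on $\Gamma(t)$, with the following properties. Each $\eta(t)$ is a diffeomorphism of $\Ob$ onto $\overline{\Omega(t)}$, with $\eta(0)=\id$. The velocity and density are given by $u\circ\eta=\eta_t$ and $\rho\circ\eta=\rho_0/\det\nabla\eta$, and the initial values are attained. Equation \eqref{weq} holds in distributions. The momentum equation holds weakly, with test functions that need not vanish on $\Gamma(t)$; this encodes the stress condition.

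For a time interval $I$ put
\[
\|\phi\|_{\cC(I)}=\sup_{t\in I}\|\phi(t)\|_{C^\sigma(\Ob)}+\sup_{x\in\Gamma}[\phi(x,\cdot)]_{C^{\sigma/m}(I)},\qquad
\|\phi\|_{X(I)}=\|\phi\|_\infty+\|\nabla\phi\|_{\cC(I)},
\]
and let $X(I)$ consist of the $\phi\in C(I;C^1(\Ob))$ with finite norm. A solution is \emph{regular} if $v=u\circ\eta$ and $W=w\circ\eta$ belong to $X([0,T])$ and each $W(t)$ is a defining function. We write $d$ for the distance to $\Gamma(t)$, and $\phi\sim\psi$ if $\phi/\psi$ lies between two positive constants.

\begin{theorem}\label{thm1}
Assume \eqref{H1}--\eqref{H3}. There is $T>0$ such that \eqref{NS}--\eqref{BC} has exactly one regular solution on $[0,T]$. Moreover:
\begin{itemize}
\item[(i)] $\rho\sim d^\delta$, $\theta\sim d^{1/(1+\beta)}$ and $s=R(\delta_*-\delta)\log d+O(1)$. In particular, the entropy is bounded if and only if $\delta=\delta_*$.
\item[(ii)] For fixed $\rho_0$, the same $T$ works for all compatible data near $(u_0,w_0)$ in $C^{1,\sigma}(\Ob)$, and $(v,W)\in X\times X$ is a Lipschitz function of these data.
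\item[(iii)] If $\rho_0\in C^{1,\sigma}_{\rm loc}(\Omega)$ and $u_0,\theta_0\in C^{2,\sigma}_{\rm loc}(\Omega)$, the solution is classical in $\Omega(t)$.
\end{itemize}
\end{theorem}

\begin{remark}
The only compatibility condition is \eqref{H3}, and it is necessary by Lemma \ref{lem-bc}. For $\alpha>0$ the stress condition in \eqref{BC} is satisfied trivially, and the equations impose the condition $(\bS\nabla u-R\rho\theta^{1-\alpha}I)\vn=0$ in its place. Under Fourier's law the heat flux through $\Gamma(t)$ is finite and positive, so the gas loses energy to the vacuum.
\end{remark}

The next theorem shows that the exponents are sharp among all solutions, regular or not.

\begin{theorem}\label{thm2}
Let $\rho_0\sim d^\delta$ with $\delta>0$, and suppose that \eqref{NS}--\eqref{BC} has a solution with bounded entropy on some interval $[0,T]$, $T>0$.
\begin{itemize}
\item[(i)] If $\alpha\le1/(\gamma-1)$, then $\delta=\delta_*$.
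\item[(ii)] If $\beta=\alpha$ and $\delta=\delta_*$, then $\alpha\le\gamma/(\gamma-1)$.
\end{itemize}
\end{theorem}

For $\beta=0$, part (i) extends the necessary condition of \cite{LY22} to this weaker class of solutions. Under Fourier's law the exponent differs from the physical vacuum exponent $1/(\gamma-1)$ whenever $\alpha>0$. For hard spheres, for example, $\rho\sim d$ and $\theta\sim d^{2/3}$.

The last two theorems give global solutions for a monatomic gas in the whole range $0<\alpha\le1/(\gamma-1)=3/2$.

\begin{theorem}\label{thm3}
Consider a monatomic gas with $1<\alpha\le3/2$, and data satisfying \eqref{H1}--\eqref{H3} with $\delta=\delta_*$. For all sufficiently large $\Lambda$, the data $(\rho_0,u_0+\Lambda y,\theta_0)$ generate a global regular solution, and
\[
\sup_{t\ge0}\|s(t)\|_{L^\infty(\Omega(t))}<\infty .
\]
As $t\to\infty$, $\eta(t)/t$ converges in $C^1(\Ob)$ to a diffeomorphism, and $s\circ\eta$ converges uniformly.
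\end{theorem}

\begin{theorem}\label{thm4}
Consider a monatomic gas with $0<\alpha\le1$, and let $0<\sigma\le1/2$. Let $\Omega$ be of class $C^2$, and let $\bar\rho=gw_*^{\delta_*}$, where $w_*$ is a defining function and $0<g\in C^\sigma(\Ob)$. Let $\bar\Theta$ be the positive solution of
\begin{equation}\label{profile}
-\bar\kappa\dv(\bar\Theta^\alpha\nabla\bar\Theta)=2c_v\bar\rho\,\bar\Theta\quad\text{in }\Omega,\qquad\bar\Theta=0\quad\text{on }\Gamma.
\end{equation}
There are a finite-dimensional space $\cE\subset C^{1,\sigma}(\Ob;\bR^3)$ and $r_*>0$ such that the following holds for every $L_0\ge1/r_*$ and all $\Lambda$ sufficiently large in terms of $L_0$. Suppose that
\[
\|V_0\|_{C^{1,\sigma}}+\|\Theta_0^{1+\alpha}-\bar\Theta^{1+\alpha}\|_{C^{1,\sigma}}\le r_*,\qquad(\bS\nabla V_0)\vn=0,\quad\Theta_0=0\quad\text{on }\Gamma.
\]
Then, for some $Z\in\cE$, the data on $L_0\Omega$ given by
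\[
(\rho_0,u_0,\theta_0)(L_0x)=\big(L_0^{-3}\bar\rho,\ \Lambda x+L_0^{-1}(V_0+Z),\ L_0^{-2}\Theta_0\big)(x)
\]
generate a global regular solution. Its entropy is bounded on bounded time intervals. As $t\to\infty$, $\eta(t)/t$ converges in $C^1$ to a diffeomorphism and, uniformly in space,
\[
s=-2c_v\frac{1-\alpha}{\alpha}\log t+O(1)\quad(\alpha<1),\qquad s=-c_v\log\log t+O(1)\quad(\alpha=1).
\]
If $\Omega$ is the unit ball, $\bar\rho,V_0,\Theta_0$ are spherically symmetric, and $\bar\kappa\le\frac83c_v\bar\mu$, then one can take $Z=0$.
\end{theorem}

\begin{remark}
Kinetic theory gives $\bar\kappa/(c_v\bar\mu)=5/2$ for Maxwell molecules and about $2.52$ for hard spheres \cite{CC}. Both values are below $8/3$, so for these gases Theorem \ref{thm4} yields global solutions for an open set of spherically symmetric data. We do not know whether $Z$ can be dispensed with in the absence of symmetry.
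\end{remark}

The viscosity is $d^a(w/d)^a$, so a normal derivative of the temperature enters the leading coefficient of the momentum equation. We handle this in H\"older spaces. A change of unknown makes the time derivative in \eqref{weq} linear, after which both equations are governed by operators $d^{a+\ell}\partial_t-\dv(d^a\bA\nabla)$ with the same $\ell$. The main tool is a Schauder estimate for these operators, which requires time regularity only of the normal flux on the boundary.

Related Schauder estimates with equal weights ($\ell=0$) are due to Audrito, Fioravanti and Vita \cite{AFV} and to Dong and Jeon \cite{DJ}. Our proof uses the compactness iteration of Avellaneda and Lin \cite{AL} and Caffarelli \cite{Caf}. The boundary behavior of $w$ and the profile \eqref{profile} are modeled on the Dirichlet problem for the porous medium equation \cite{AP,JRX}. The rescaling behind Theorem \ref{thm3} is Serre's \cite{Serre}, and the proof of Theorem \ref{thm1}(iii) is a form of Angenent's parameter trick \cite{Ang}.

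Section \ref{sec-lin} contains the linear theory. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-loc} and \ref{sec-sharp}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec-glob}.

\section{Schauder estimates for the degenerate parabolic operators}\label{sec-lin}

In this section $a\ge0$ and $\ell>-1$ are arbitrary, and
\[
m=2+\ell,\qquad 0<\sigma<\sigma_0:=\min\{1,1+\ell\},\qquad a_*:=a+\sigma_0-1=\min\{a,a+\ell\}.
\]
For a defining function $w_0$ and $0<g\in C^\sigma(\Ob)$, we consider
\begin{equation}\label{lin}
gw_0^{a+\ell}u_t-\dv(w_0^a\bS\nabla u)=\dv(w_0^aG)+w_0^af
\end{equation}
in two cases.
\begin{itemize}
\item[(N)] The unknown $u$ is $\bR^3$-valued, and $\cV=H^1(\Omega;w_0^adx)$.
\item[(D)] The unknown $u$ is scalar, $a=0$, $\bS$ stands for the identity, and $\cV=H^1_0(\Omega)$.
\end{itemize}
Put $\cH=L^2(\Omega;gw_0^{a+\ell}dx)$. A weak solution is a function $u\in L^2_t\cV$ such that
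\[
\frac d{dt}(u,\phi)_\cH+\int w_0^a(\bS\nabla u+G):\nabla\phi=\int w_0^af\cdot\phi\qquad\text{for all }\phi\in\cV .
\]
In case (D) let $\|G\|_{Y(I)}=\sup_{t\in I}\|G(t)\|_{C^\sigma(\Ob)}$. In case (N) add to this the seminorm $\sup_{x\in\Gamma}[G\vn(x,\cdot)]_{C^{\sigma/m}(I)}$. In both cases $\|G\|_Y\le C\|G\|_\cC$.

\begin{proposition}[Schauder estimate]\label{prop-S}
Every weak solution of \eqref{lin} on $I=[t_1-2,t_1]$ satisfies
\[
\|u\|_{X([t_1-1,t_1])}\le CE,\qquad E:=\|u\|_{L^2(I;\cV)}+\|G\|_{Y(I)}+\|f\|_\infty .
\]
\end{proposition}

\subsection{Energy inequalities}
Near $x_0\in\Gamma$, after a rigid motion, $y=(x_1,x_2,w_0(x)/|\nabla w_0(x_0)|)$ is a $C^{1,\sigma}$ chart whose differential at $x_0$ is the identity. It transforms \eqref{lin} into
\begin{equation}\label{flat}
gy_3^{a+\ell}u_t-\dv(y_3^a\bA\nabla u)=\dv(y_3^aG)+y_3^af\qquad(y_3>0),
\end{equation}
with new $g,G,f$ of the same regularity and a symmetric tensor $\bA(y)$ of class $C^\sigma$. On $\{y_3=0\}$ the new $Ge_3$ is a time-independent multiple of the old $G\vn$. By taking the charts small, we arrange that $|\bA-\bS|\le c_1$ for a small constant $c_1$. Then the matrix $p\mapsto\bA(p\otimes e_3)e_3$ is positive definite, and
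\begin{equation}\label{korn}
\int y_3^a|\nabla\phi|^2\le C\int y_3^a\bA\nabla\phi:\nabla\phi
\end{equation}
for all $\phi$ with bounded support, which may meet $\{y_3=0\}$.

To see \eqref{korn} in case (N), we use the trace-free Korn inequality \cite{Dain}. On a bounded Lipschitz domain in $\bR^3$ it states that $\|\nabla\phi\|_2\le C(\|D^0\phi\|_2+\|\phi\|_2)$, where $D^0\phi$ is the trace-free symmetric part of $\nabla\phi$. Apply it on half-balls whose radii tend to infinity. Since $\bS\nabla\phi:\nabla\phi\ge2\bar\mu|D^0\phi|^2$, we get
\[
\int_{y_3>h}|\nabla\phi|^2\le C\int_{y_3>h}\bS\nabla\phi:\nabla\phi
\]
with $C$ independent of $h$. If $a>0$, integrate against $ah^{a-1}dh$. This gives \eqref{korn} for $\bA=\bS$, and hence for small $c_1$.

For a function $\phi$ of $y_3\in(0,r)$, with $r\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{1d}
\sup_{0<y_3<r}y_3^a|\phi|^2+\sup_{0<h\le r}h^{-\sigma_0}\int_0^hy_3^{a_*}|\phi|^2\le C\int_0^ry_3^a(|\phi|^2+|\phi'|^2),
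\end{equation}
with $C$ uniform for $r$ bounded away from zero. Hence $\cV$ embeds compactly in $L^2(w_0^{a_*}dx)$, and so in $\cH$ and in $L^2(w_0^adx)$. Together with \eqref{korn} and a partition of unity, this yields
\begin{equation}\label{garding}
\|u\|_\cV^2\le C\int w_0^a\bS\nabla u:\nabla u+C\|u\|_\cH^2 .
\end{equation}
By Lions' theorem, the initial value problem for \eqref{lin} is uniquely solvable for data in $\cH$, and weak solutions are continuous in time with values in $\cH$.

Define
\[
Q_r=(-r,r)^2\times(0,r)\times(-r^m,0),\qquad\|u\|_r^2=r^{-3-a_*-m}\iint_{Q_r}y_3^{a_*}|u|^2 .
\]
Solutions of \eqref{flat} in $Q_1$ are understood with the natural or the Dirichlet condition on $\{y_3=0\}$. Testing with $\chi^2u$ for a cutoff $\chi$ and using \eqref{korn}, we obtain for $1/2\le r<r'\le1$
\begin{equation}\label{cacc}
\iint_{Q_r}y_3^a(|u|^2+|\nabla u|^2)\le\frac C{(r'-r)^2}\Big(\iint_{Q_{r'}}y_3^{a_*}|u|^2+\|G\|_\infty^2+\|f\|_\infty^2\Big).
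\end{equation}

\subsection{Approximation by affine functions}
For a constant tensor $\bA$, let $\cP(\bA)$ consist of the affine functions $P(y)$ with $(\bA\nabla P)e_3=0$ in case (N), and of the multiples of $y_3$ in case (D). These are stationary solutions of the homogeneous problem with tensor $\bA$. We write $|P|$ for the size of the coefficients of $P$. Below, constants depend on upper and lower bounds for $g$.

\begin{lemma}\label{lem-model}
Let $g$ and $\bA$ be constant and $G=0$, $f=0$. If $u$ solves \eqref{flat} in $Q_1$ and $\|u\|_1\le1$, there is $P\in\cP(\bA)$ with $|P|\le C$ such that $|u-P|\le Cr^{1+\sigma_0}$ in $Q_r$ for all $r\le1/2$.
\end{lemma}

\begin{proof}
\emph{Tangential derivatives.} Let $\bar\partial$ denote any of $\partial_1,\partial_2,\partial_t$. After mollifying in $(y_1,y_2,t)$, using only earlier times, we may assume that all $\bar\partial^ju$ are weak solutions. Fix $1/2\le r_1<r_2<1$. In $\{y_3>0\}$ we have a parabolic system with smooth coefficients. Interior estimates on cylinders of radius $cy_3$ and duration $(cy_3)^m$ give $|\bar\partial u|\le Cy_3^{-K}$ in $Q_{r_2}$, for some $K>0$.

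Put $N(r)=\iint_{Q_r}y_3^{a_*}|\bar\partial u|^2$. Split this integral at $y_3=h$, and apply \eqref{1d} and \eqref{cacc} to $\bar\partial u$. We find
\[
N(r)\le Ch^{\sigma_0}(r'-r)^{-2}N(r')+Ch^{-2K},\qquad r_1\le r<r'\le r_2 .
\]
Taking $h=c(r'-r)^{2/\sigma_0}$ gives $N(r)\le\frac12N(r')+C(r'-r)^{-4K/\sigma_0}$. The standard iteration lemma \cite[Lemma 6.1]{Giu} yields $N(r_1)\le C$. We repeat the argument on shrinking cylinders, and then use \eqref{cacc} and the Sobolev embedding in $(y_1,y_2,t)$. The result is that, in $Q_{1/2}$,
\begin{equation}\label{tang}
\sup_{y_1,y_2,t}\int_0^{1/2}y_3^aM_j^2\,dy_3\le C_j,\qquad M_j:=\sum_{i\le j}\big(|\bar\partial^iu|+|\nabla\bar\partial^iu|\big).
\end{equation}
In particular $|\bar\partial^ju|\le C_jy_3^{-a/2}$, by \eqref{1d}.

\emph{The normal derivative.} Let $\Sigma=(\bA\nabla u)e_3$. Then $\partial_3u$ is a linear combination of $\Sigma,\partial_1u,\partial_2u$, and
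\begin{equation}\label{ode}
\partial_3(y_3^a\Sigma)=gy_3^{a+\ell}u_t-y_3^a\sum_{i=1,2}\partial_i(\bA\nabla u)e_i .
\end{equation}
The right side and its $\bar\partial$-derivatives are integrable in $y_3$, uniformly in $(y_1,y_2,t)$.

In case (D), this and \eqref{tang} show that all $\bar\partial^j\Sigma$ are bounded, and hence so are all $M_j$. Then \eqref{ode} gives $|\partial_3\Sigma|\le Cy_3^{\sigma_0-1}$.

In case (N), the weak formulation gives $y_3^a\Sigma=0$ at $y_3=0$. Integrating \eqref{ode} and using \eqref{tang}, we get
\[
y_3^a|\bar\partial^j\Sigma|\le C_j\big(y_3^{a/2+\sigma_0}+y_3^{(a+1)/2}\big),
\]
so that $M_j\le C_jy_3^{-a/2}$ for all $j$. Suppose now that $M_j\le C_jy_3^{-k}$ for all $j$, with $0\le k\le a/2$. Since $a_*-k>-1$, integration of \eqref{ode} gives $|\bar\partial^j\Sigma|\le C_jy_3^{\sigma_0-k}$. Also $|\bar\partial^ju|\le C_j(1+\int_{y_3}^{1/2}\zeta^{-k}d\zeta)$. Thus $k$ can be replaced by $\max\{k-\sigma_0/2,0\}$. After finitely many steps all $M_j$ are bounded, and $|\Sigma|\le Cy_3^{\sigma_0}$.

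In both cases we conclude that $|u_t|\le C$ and $|\nabla u(y,t)-\nabla u(0,0)|\le C(|y|^{\sigma_0}+|t|)$. The function $P=u(0,0)+\nabla u(0,0)y$ lies in $\cP(\bA)$. It has the stated property because $m\ge1+\sigma_0$.
\end{proof}

\begin{lemma}\label{lem-step}
There are $r_0\in(0,1/4)$, $c_2>0$ and $C$ with the following property. If $u$ solves \eqref{flat} in $Q_1$, $\|u\|_1\le1$, and
\[
|\bA-\bA(0)|+|g-g(0)|+|G|+|f|\le c_2,
\]
then $\|u-P\|_{r_0}\le r_0^{1+\sigma}$ for some $P\in\cP(\bA(0))$ with $|P|\le C$.
\end{lemma}

\begin{proof}
Consider a sequence of such solutions $u_k$ for which $c_2\to0$. Along a subsequence, $g_k$ and $\bA_k$ converge uniformly to constants $g_\infty$ and $\bA_\infty$. By \eqref{cacc}, $u_k$ is bounded in $L^2_tH^1(y_3^a)$ on $Q_{1/2}$. For each smooth $\phi(y)$ with compact support in the open box, the functions $t\mapsto\int g_ky_3^{a+\ell}u_k\cdot\phi$ are bounded in $H^1$. Since $g_k\to g_\infty$ uniformly, the functions $t\mapsto\int y_3^{a+\ell}u_k\cdot\phi$ are precompact in $L^2$.

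The embedding $H^1(y_3^a)\subset L^2(y_3^{a_*})$ is compact, so the Aubin--Lions argument shows that a subsequence converges in $\|\cdot\|_{1/2}$. The limit $u$ solves the homogeneous equation with constant coefficients. Lemma \ref{lem-model}, rescaled to $Q_{1/2}$, gives $P\in\cP(\bA_\infty)$ with $|P|\le C$ and
\[
\|u-P\|_{r_0}\le Cr_0^{1+\sigma_0}\le\tfrac12r_0^{1+\sigma},
\]
for a small $r_0$ independent of the sequence. Changing $\partial_3P$ by $o(1)$ puts $P$ in $\cP(\bA_k(0))$. The conclusion therefore holds for $u_k$ when $k$ is large, and the lemma follows by contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop-S}}
\emph{Step 1: boundary points.} Fix a point $\hat z=(\hat y,t_0)$ with $\hat y_3=0$ and $t_0\in[t_1-1,t_1]$, and translate it to the origin. We first reduce to the case
\begin{equation}\label{Gsmall}
|G(y,t)|\le CE(|y|^\sigma+|t|^{\sigma/m}),\qquad[G(t)]_{C^\sigma}\le CE .
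\end{equation}
A function of $t$ alone can be subtracted from the first two columns of $G$ without changing the weak formulation. In case (D) the same is true of the third column, and \eqref{Gsmall} follows. In case (N), choose $p$ with $\bA(0)(p\otimes e_3)e_3=-G(0,0)e_3$, and replace $u$ by $u-py_3$. This adds $\bA(p\otimes e_3)$ to $G$. Now \eqref{Gsmall} follows from the time regularity of $G(0,t)e_3$.

Rescale $(y,t)$ by fixed small factors $(r,r^m)$, and divide $u$ by a large multiple of $E$. We may then assume that
\[
\|u\|_1\le1,\qquad[\bA]_{C^\sigma}+[g]_{C^\sigma}+|f|\le c_3,\qquad|G|\le c_3(|y|^\sigma+|t|^{\sigma/m}),
\]
with $c_3$ as small as we wish. We construct $P_k\in\cP(\bA(0))$, starting with $P_0=0$, such that
\[
u_k=r_0^{-k(1+\sigma)}(u-P_k)(r_0^ky,r_0^{km}t)
\]
satisfies $\|u_k\|_1\le1$. The function $u_k$ solves \eqref{flat} with data
\[
r_0^{-k\sigma}\big(G+(\bA-\bA(0))\nabla P_k\big),\qquad r_0^{k(1-\sigma)}f,
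\]
all coefficients being evaluated at $(r_0^ky,r_0^{km}t)$. These data are bounded by $Cc_3(1+|\nabla P_k|)$. Lemma \ref{lem-step} gives $P$, and we set $P_{k+1}=P_k+r_0^{k(1+\sigma)}P(y/r_0^k)$. Since $|\nabla P_k|\le C/(1-r_0^\sigma)$, the induction continues if $c_3$ is small, and $P_k$ converges.

In the original variables, we have found an affine function $P_{\hat z}$ with $|P_{\hat z}|\le CE$ such that $\|u-P_{\hat z}\|_r\le CEr^{1+\sigma}$ on all small cylinders based at $\hat z$. Comparison on overlapping cylinders gives
\begin{equation}\label{PP}
|\nabla P_{\hat z}-\nabla P_{\hat z'}|\le CE\big(|\hat y-\hat y'|^\sigma+|t_0-t_0'|^{\sigma/m}\big).
\end{equation}

\emph{Step 2: interior points.} Consider the equation $gu_t-\dv(\bA\nabla u)=\dv G+f$ in $B_1\times(-1,0)$. Assume that $g>0$ and $\bA$ are time-independent and of class $C^\sigma$, and that $\bA$ is symmetric and satisfies the Legendre--Hadamard condition. Then
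\begin{equation}\label{interior}
\sup_{-1/2\le t\le0}\|u(t)\|_{C^{1,\sigma}(B_{1/2})}\le C\big(\|u\|_{L^2}+\sup_t\|G(t)\|_{C^\sigma}+\|f\|_\infty\big).
\end{equation}
This is Step 1 with $a=\ell=0$, full cylinders, and all affine functions in place of $\cP$. On small balls, \eqref{korn} holds for compactly supported functions by Plancherel's theorem. Lemma \ref{lem-model} is replaced by the smoothness of solutions of parabolic systems with constant coefficients. All of $G(0,t)$ can be subtracted, so no time regularity is needed.

\emph{Step 3: conclusion.} Let $y^0=\hat y+he_3$ with $h$ small. Apply \eqref{interior} on $B_{1/2}(e_3)\times(-1,0)$ to the function $h^{-1-\sigma}(u-P_{\hat z})(\hat y+hy,t_0+h^mt)$. The weights are smooth and positive there. By Step 1 and \eqref{Gsmall}, the right side of \eqref{interior} is at most $CE$. Hence $|u(y^0,t_0)|\le CE$, and
\[
|\nabla u(y^0,t_0)-\nabla P_{\hat z}|\le CEh^\sigma,\qquad[\nabla u(t_0)]_{C^\sigma(B_{h/4}(y^0))}\le CE .
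\]
The second bound applies to two points whose distance is less than a quarter of the larger of their heights. For all other pairs we use the first bound and \eqref{PP}. Thus $u(t_0)$ is bounded in $C^{1,\sigma}$ up to the boundary, where its gradient is $\nabla P_{\hat z}$. The H\"older bound in time on $\Gamma$ is \eqref{PP}. Away from $\Gamma$ we use \eqref{interior} directly. Finally, continuity in $\cH$ and boundedness in $C^{1,\sigma}$ imply continuity in $C^1$. \qed

\subsection{Initial value problems}
\begin{corollary}\label{cor-short}
There are $C_0$ and a positive function $\omega(T)$, tending to $0$ as $T\to0$, with the following property. Let $T\le1$, $G\in Y([0,T])$ and $f\in L^\infty$. In case (N), assume that $G\vn=0$ on $\Gamma$ at $t=0$. Then the solution of \eqref{lin} with $u(0)=0$ satisfies
\[
\tn u:=\|u\|_{X([0,T])}+\omega(T)^{-1}\sup_{t\le T}\|u(t)\|_{C^1}\le C_0(\|G\|_Y+\|f\|_\infty).
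\]
\end{corollary}

\begin{proof}
Extend $u,G,f$ by zero to $t<0$. The extension is a weak solution, and $\|G\|_Y$ is unchanged. By \eqref{garding},
\[
\sup_t\|u\|_\cH+\|u\|_{L^2\cV}\le CT^{1/2}(\|G\|_Y+\|f\|_\infty).
\]
Proposition \ref{prop-S} now bounds $\|u\|_X$. By compactness, $\|u\|_{C^1}\le c\|u\|_{C^{1,\sigma}}+C_c\|u\|_\cH$ for every $c>0$. We take $\omega(T)=T+\inf_c(c+C_cT^{1/2})$.
\end{proof}

\begin{lemma}\label{lem-bc}
In case (N), let $u\in C(I;C^1(\Ob))$ be a weak solution, with $G$ continuous on $\Ob\times I$ and $f$ bounded. Then $(\bS\nabla u+G)\vn=0$ on $\Gamma\times I$.
\end{lemma}

\begin{proof}
Fix a nonincreasing $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, and test with $\phi(x,t)\chi(w_0/h)$. The terms in which $\chi$ is not differentiated are $O(h^{a+\sigma_0})$. By the coarea formula, the remaining term divided by $h^a$ converges to a nonzero multiple of $\iint_{\Gamma\times I}(\bS\nabla u+G)\vn\cdot\phi$.
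\end{proof}

By \eqref{garding}, the form $\int w_0^a\bS\nabla u:\nabla\phi$ defines a nonnegative self-adjoint operator on $\cH$ with compact resolvent. If $\phi$ is an eigenfunction with eigenvalue $\lambda$, then $e^{-\lambda t}\phi$ solves the homogeneous equation. Hence $\phi\in C^{1,\sigma}(\Ob)$, and $(\bS\nabla\phi)\vn=0$ in case (N). For $\nu\ge0$ put $\|u\|_{X_\nu}=\sup_{j\in\mathbb N_0}e^{\nu j}\|u\|_{X([j,j+1])}$, and define $Y_\nu$, $\cC_\nu$, $L^\infty_\nu$ in the same way.

\begin{corollary}\label{cor-long}
Let $c\in\bR$ and $\nu\ge0$ be such that $c+\nu$ is not an eigenvalue, and let $\cE$ be the span of the eigenfunctions with eigenvalue less than $c+\nu$. Let $u_0\in C^{1,\sigma}(\Ob)\cap\cV$, $G\in Y_\nu$ and $f\in L^\infty_\nu$. In case (N), assume that $(\bS\nabla u_0)\vn=G(0)\vn=0$ on $\Gamma$. Then \eqref{lin}, with $u_t$ replaced by $u_t-cu$, has exactly one solution $u\in X_\nu$ with $u(0)\in u_0+\cE$. It satisfies
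\[
\|u\|_{X_\nu}\le CE,\qquad E:=\|u_0\|_{C^{1,\sigma}}+\|G\|_{Y_\nu}+\|f\|_{L^\infty_\nu}.
\]
\end{corollary}

\begin{proof}
The right side of the equation is bounded by $CEe^{-\nu t}$ in $\cV'$. The component of $u$ along an eigenfunction in $\cE$ satisfies $u_i'+(\lambda_i-c)u_i=F_i$, with $\lambda_i-c<\nu$. The only solution of size $O(e^{-\nu t})$ is
\[
u_i(t)=-\int_t^\infty e^{(\lambda_i-c)(t'-t)}F_i(t')\,dt'.
\]
On $\cV\cap\cE^\perp$, the form minus $(c+\nu)\|\cdot\|_\cH^2$ is coercive, and we solve forward from the projection of $u_0$. The energy inequality for $e^{\nu t}u$ then gives $\|u\|_{L^2(j,j+1;\cV)}\le CEe^{-\nu j}$.

Moreover $\|u(0)\|_{C^{1,\sigma}}\le CE$, and $(\bS\nabla u(0))\vn=0$ in case (N). On $[0,1]$, apply Corollary \ref{cor-short} to $e^{-ct}u-u(0)$. For $j\ge1$, apply Proposition \ref{prop-S} to $e^{-c(t-j)}u$ on $[j-1,j+1]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-loc}

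\subsection{Lagrangian formulation}
We return to the exponents of the introduction. With $A=(\nabla\eta)^{-1}$ and $J=\det\nabla\eta$, the problem for a regular solution reads $\eta_t=v$ and
\begin{equation}\label{Lag}
\left\{\begin{aligned}
\rho_0v_t&=\dv\big((JW^a\bS(\nabla vA)-R\rho_0W^{1-b}I)A^\top\big),\\
k_0\rho_0\Phi(W)_t&=\dv(JAA^\top\nabla W)+k_1\big(JW^b\bS(\nabla vA):\nabla vA-R\rho_0W^{1-a}\tr(\nabla vA)\big).
\end{aligned}\right.
\end{equation}
The first equation carries its natural boundary condition, and $W=0$ on $\Gamma$.

Let $\Psi=\Phi^{-1}$, so that $\Psi(0)=\Psi'(0)=1$. In place of $W$ we use the unknown
\[
q=w_0\Phi(W/w_0),\qquad\text{so that}\qquad W=w_0\Psi(z),\quad z=q/w_0 .
\]
Then
\begin{equation}\label{qW}
\Phi(W)-\Phi(w_0)=w_0^{-a}q,\qquad\nabla W=\Psi'(z)\nabla q+(\Psi(z)-z\Psi'(z))\nabla w_0 .
\end{equation}
In the charts of Section \ref{sec-lin}, $q/y_3$ is an average of $\partial_3q$. Therefore, if $q=0$ on $\Gamma$,
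\begin{equation}\label{z}
\|z\|_\infty\le C\|\nabla q\|_\infty,\qquad\|z\|_\cC\le C\|q\|_X .
\end{equation}
It follows that the substitution and its inverse preserve $X$, and are locally Lipschitz there.

For use in Section \ref{sec-glob}, we insert a continuous function $\varepsilon(t)\in[0,1]$ and call the flow map $\xi$. We assume that either $\varepsilon\equiv1$ or $\varpi=0$ on $\Gamma$, so that $\|\varepsilon\varpi\|_\cC\le\|\varpi\|_{C^\sigma}$. With $A$ and $J$ now formed from $\xi$, consider
\begin{equation}\label{sys}
\xi_t=\varepsilon v,\qquad\rho_0v_t=\dv(w_0^a\bT),\qquad k_0\rho_0w_0^{-a}q_t=\dv\bQ+h,
\end{equation}
where
\begin{equation}\label{TQh}
\begin{aligned}
\bT&=\big(J\Psi(z)^a\,\bS(\nabla vA)-\varepsilon R\varpi\Psi(z)^{1-b}I\big)A^\top,\qquad\bQ=JAA^\top\nabla W,\\
h&=k_1\big(JW^b\bS(\nabla vA):\nabla vA-\varepsilon Rgw_0^{1+\ell}\Psi(z)^{1-a}\tr(\nabla vA)\big).
\end{aligned}
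\end{equation}
For $\varepsilon\equiv1$ this is \eqref{Lag}. The equation for $v$ is of type (N), and the equation for $q$ is of type (D) with the same $\ell$. Theorem \ref{thm1} will follow from the next statement.

\begin{theorem}\label{thm1L}
Assume \eqref{H1} and \eqref{H2}, and let $K\ge1$. There are small $r,T>0$, independent of $\varepsilon$, with the following property. Let $\xi_0,v_0,q_0$ have $C^{1,\sigma}$ norms at most $K$, and suppose that
\[
\|\xi_0-\id\|_{C^1}+\|q_0\|_{C^1}\le r/2,\qquad q_0=0\quad\text{and}\quad\bT\vn|_{t=0}=0\quad\text{on }\Gamma .
\]
Then \eqref{sys} has a solution with these data such that $v,q\in X([0,T])$ and $\|\xi(t)-\id\|_{C^1}+\|q(t)\|_{C^1}\le r$. The pair $(v,q)\in X\times X$ is a Lipschitz function of $(\xi_0,v_0,q_0)\in C^{1,\sigma}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm1L}}
Put $G=\bT-\bS\nabla v$ and $H=\bQ-\nabla q$. Consider two triples $(\xi,v,q)$ with $q=0$ on $\Gamma$ and
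\begin{equation}\label{ball}
\|\xi-\id\|_{C^1}+\|q\|_{C^1}\le r,\qquad\|\nabla v\|_\infty\le K+1,\qquad\|\nabla\xi\|_\cC+\|v\|_X+\|q\|_X\le M.
\end{equation}
Denote differences by $\triangle$. For small $r$ we claim that
\begin{equation}\label{diff}
\begin{aligned}
\|\triangle G\|_\cC&\le C_1\big(r\|\triangle v\|_X+\|\triangle q\|_X\big)+C_MD,\\
\|\triangle H\|_\cC+\|\triangle h\|_\infty&\le C_1r\|\triangle q\|_X+C_MD,
\end{aligned}
\end{equation}
where $D=\|\nabla\triangle\xi\|_\cC+\sup_t(\|\triangle v\|_{C^1}+\|\triangle q\|_{C^1})$, and $C_1$ depends on $K$ but not on $M$, $r$ or $T$.

Indeed, $G$ and $H$ are smooth functions of $(\nabla\xi,z,\nabla v,\nabla q)$, with coefficients $1$, $\nabla w_0$, $\varepsilon\varpi$ in $\cC$. Write each difference as an integral along the segment between the two triples. Then use \eqref{z} and
\[
\|\phi\psi\|_\cC\le\|\phi\|_\infty\|\psi\|_\cC+\|\phi\|_\cC\|\psi\|_\infty .
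\]
The derivative $\partial_zG$ is bounded in terms of $K$. The derivatives $\partial_{\nabla v}G$, $\partial_{\nabla q}H$ and $\partial_zH=JAA^\top\Psi''(z)(\nabla q-z\nabla w_0)$ are $O(r)$ in the supremum norm. Finally, $h$ is a Lipschitz function of $(\nabla\xi,z,\nabla v)$, uniformly in $(x,t)$. This proves \eqref{diff}.

Given $(v,q)\in X\times X$ with initial value $(v_0,q_0)$ and $q=0$ on $\Gamma$, put $\xi=\xi_0+\int_0^t\varepsilon v$. Define $(v',q')$, with the same initial value, by
\[
\rho_0v'_t-\dv(w_0^a\bS\nabla v')=\dv(w_0^aG),\qquad k_0\rho_0w_0^{-a}q'_t-\Delta q'=\dv H+h .
\]
The function $v'-v_0$ solves \eqref{lin} with forcing $G+\bS\nabla v_0$, which equals $\bT$ at $t=0$. Hence Corollary \ref{cor-short} applies to it, and likewise to $q'-q_0$. We use the same $C_0$ and $\omega$ in both cases.

Choose $r$ with $C_0C_1r\le1/4$, put $B=1+4C_0C_1$, and use the distance
\[
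\mathcal N=\tn{\triangle v}+B\tn{\triangle q}.
\]
For $T$ small, the constant pair $(v_0,q_0)$ is moved a distance at most $M_0$, where $M_0$ depends on $K$ but not on $T$. On the ball of radius $4M_0$ about this pair, \eqref{ball} holds with some $M=M(K)$, provided $T$ is small. There we also have $D\le C(\omega(T)+T^{1-\sigma/m})\mathcal N$. By \eqref{diff} and Corollary \ref{cor-short},
\begin{equation}\label{contr}
\mathcal N'\le\tfrac12\mathcal N+C_M'\big(\omega(T)+T^{1-\sigma/m}\big)\mathcal N\le\tfrac34\mathcal N
\end{equation}
for small $T$. The map is thus a contraction of the ball into itself, and its fixed point is the desired solution.

For two sets of data, apply the same estimates to the differences of $v-v_0$ and of $q-q_0$. The right side of \eqref{contr} acquires a constant multiple of the $C^{1,\sigma}$ distance between the data. This gives the Lipschitz dependence. \qed

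\subsection{Proof of Theorem \ref{thm1}}
Apply Theorem \ref{thm1L} with $\varepsilon\equiv1$ and data $(\id,u_0,0)$. The condition on $\bT\vn$ is \eqref{H3}. Since $\Omega$ is a Lipschitz domain and $r$ is small, $\eta(t)=\xi(t)$ is a diffeomorphism onto its image. Also $W=w_0\Psi(z)$ is a defining function. We thus have a regular solution, and (ii) holds. Part (i) follows from $\rho\circ\eta=gw_0^\delta/J$ and $W\sim w_0$.

For uniqueness, take two regular solutions with the same data. By continuity in $C^1$, both satisfy \eqref{ball} on a short interval, for some $K$ and $M$ and with $r$ as small as required. Their difference vanishes at $t=0$, and so does $\triangle G$. Hence \eqref{contr} applies with $\mathcal N'=\mathcal N$, and $\mathcal N=0$ on a short interval. At any later time the state of a regular solution again satisfies \eqref{H1} and \eqref{H2}, so the argument can be restarted. The solutions therefore agree throughout.

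To prove (iii), let $Z=\rho_0^{-1}\operatorname{curl}\psi$ with $\psi\in C_c^\infty(\Omega;\bR^3)$, and let $\phi_\epsilon$ be the flow of $Z$. It preserves the measure $\rho_0\,dx$, is the identity near $\Gamma$, and satisfies $\|\phi_\epsilon-\id\|_{C^{1,\sigma}}\le C|\epsilon|$. Composition with $\phi_\epsilon^{\pm1}$ therefore maps solutions of \eqref{Lag} to solutions of \eqref{Lag}. The data $(\phi_\epsilon,u_0\circ\phi_\epsilon,w_0\circ\phi_\epsilon)$ are compatible, and lie within $C|\epsilon|$ of $(\id,u_0,w_0)$ in $C^{1,\sigma}$. By uniqueness, the solution that Theorem \ref{thm1L} provides for them is $(\eta,v,W)\circ\phi_\epsilon$. Consequently
\[
\|v\circ\phi_\epsilon-v\|_X+\|W\circ\phi_\epsilon-W\|_X\le C|\epsilon| .
\]
So $Z\cdot\nabla v$ and $Z\cdot\nabla W$ are bounded in $C^{1,\sigma}$, uniformly in $t$. Near any interior point, $\operatorname{curl}\psi$ can be any constant vector. Hence $v,W\in L^\infty_tC^{2,\sigma}_{\rm loc}$, and by interpolation $v,W\in C_tC^2_{\rm loc}$. Then \eqref{Lag} shows that $v_t$ and $W_t$ are continuous in $\Omega\times[0,T]$. \qed

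\section{Proof of Theorem \ref{thm2}}\label{sec-sharp}

Since $\eta(t)$ is uniformly bi-Lipschitz, we have $\rho\sim d^\delta$. Bounded entropy then gives $w\sim d^k$, where $k=\delta/\delta_*$.

\subsection{The decay rate of the density}
Fix $x_0\in\Gamma$ and put $y_0(t)=\eta(x_0,t)$. Let $\Pi(t)$ be the tangent half-space of $\Omega(t)-y_0(t)$ at the origin, and let $\mathcal O=\{(\zeta,t):\zeta\in\Pi(t),\ 0<t<T\}$. The functions
\[
w_r(\zeta,t)=r^{-k}w(y_0(t)+r\zeta,t)
\]
are bounded on compact subsets of $\mathcal O$ as $r\to0$. A subsequence converges locally weak-$*$ to a function $w_\infty\sim\operatorname{dist}(\zeta,\partial\Pi(t))^k$.

For $\phi\in C_c^\infty(\mathcal O)$, test \eqref{weq} with $\phi((y-y_0(t))/r,t)$. The material derivative of this test function is bounded uniformly in $r$, because $u$ is Lipschitz. By the continuity equation we may replace $\Phi(w)$ by $\Phi(w)-\Phi(r^k)$, which is $O(r^{k(1-a)})$ on the support. We obtain
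\[
-\iint w_r\Delta\phi\,d\zeta\,dt=k_1r^{2-k}\iint w^b(\bS\nabla u:\nabla u)\,\phi\,d\zeta\,dt+O(r^{2+\delta-ka}).
\]
If $\alpha\le1/(\gamma-1)$, then $ka=\delta\alpha(\gamma-1)\le\delta$, and the error tends to zero. The integral on the right is nonnegative for $\phi\ge0$, and its contribution tends to zero if $k<1$.

Thus, for almost every $t$, the function $w_\infty(\cdot,t)$ is positive and superharmonic in a half-space. Hopf's lemma excludes $k>1$. If $k<1$, the function is harmonic and vanishes continuously on the boundary. By reflection it is locally Lipschitz up to the boundary, which is a contradiction. Hence $k=1$, and (i) is proved.

\subsection{The range of $\alpha$}
Suppose that $\beta=\alpha>\gamma/(\gamma-1)$ and $\delta=\delta_*$. Then $b>0$, and $\delta+1-b<a$ by \eqref{range}. Let $w_*$ be a defining function of $\Omega$, so that $W\sim w_*$. Fix $(x_0,t_0)\in\Gamma\times(0,T)$ and put $e=-(A^\top\nabla w_*)(x_0,t_0)$. Choose a smooth $\psi\ge0$ with $\psi(x_0,t_0)>0$, supported where $e\cdot A^\top\nabla w_*\le-|e|^2/2$.

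Test the first equation of \eqref{Lag} with $\psi\chi(w_*/h)e$, where $\chi$ is as in Lemma \ref{lem-bc}. The inertial term is $O(h^{\delta+1})$, and the viscous term is $O(h^a)$. The pressure term is
\[
R\iint\rho_0W^{1-b}\,e\cdot A^\top\nabla\big(\psi\chi(w_*/h)\big)\ge ch^{\delta+1-b}-Ch^{\delta+2-b}.
\]
For small $h$ it exceeds the other two terms. This contradiction proves (ii). \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec-glob}

\subsection{Lagrangian formulation in expanding variables}
For a monatomic gas, $a=b=\alpha/(1+\alpha)$, $3R=2c_v$, $\bS I=0$, and $\bS M$ is trace-free. Since $\alpha<5/2$, we have $\varpi=0$ on $\Gamma$. We now allow $\eta(x,0)=L_0x$; then \eqref{Lag} holds with $\rho_0(x)$ denoting the mass per unit reference volume. Let $L=L_0+\Lambda t$ and $c\in\{0,1\}$. Define $\vartheta(t)$ and a new time $\tau(t)$ by
\[
\vartheta=L^{-2}e^{-2c\tau},\qquad\frac{d\tau}{dt}=L\vartheta^\alpha,\qquad\tau(0)=0,
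\]
and put
\[
\eta=L\xi,\qquad\eta_t=\Lambda\xi+\sqrt\vartheta\,V,\qquad\theta\circ\eta=\vartheta\Theta .
\]
From now on $W=\Theta^{1+\alpha}$, and $A,J$ are formed from $\xi$. Then
\[
(\nabla u)\circ\eta=L^{-1}(\Lambda I+\sqrt\vartheta\,\nabla VA),\qquad\eta_{tt}=L^{-1}(L\sqrt\vartheta\,V)_t .
\]
The term $\Lambda I$ drops out of the viscous stress and of the viscous heating. Its work against the pressure cancels the derivative of the factor $L^{-2}$ in $\vartheta$. Divide the momentum equation by $L\vartheta^{\alpha+1/2}$, and the temperature equation by $L\vartheta^{1+\alpha}$. We obtain
\begin{equation}\label{exp}
\left\{\begin{aligned}
&\xi_\tau=\varepsilon V,\qquad\rho_0(V_\tau-cV)=\dv(w_0^a\bT),\\
&k_0\rho_0\big(\Phi(W)_\tau-2c(1+\alpha)\Theta\big)=\dv\bQ+h,
\end{aligned}\right.\qquad\varepsilon=L^{2\alpha-3}e^{(2\alpha-1)c\tau}.
\end{equation}
Here $\bT,\bQ,h$ are given by \eqref{TQh} with $v=V$, and $w_0$ is any defining function, with $\rho_0=gw_0^{\delta_*}$. Since $\frac23\delta_*=\frac1{1+\alpha}$, the entropy is
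\begin{equation}\label{ent}
s\circ\eta=-2c\,c_v\tau+c_v\log\big(\Psi(z)^{1/(1+\alpha)}(J/g)^{2/3}\big)+\text{const}.
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
Take $c=0$, $L_0=1$ and $w_0=\theta_0^{1+\alpha}$. Then \eqref{exp} is \eqref{sys} with data $(\id,u_0,0)$, and $\varepsilon=L^{2\alpha-3}\in(0,1]$ because $\alpha\le3/2$. Since $\alpha>1$, the half-line $t\ge0$ corresponds to
\[
0\le\tau<\tau_\infty=\int_0^\infty(1+\Lambda t)^{1-2\alpha}dt=\frac1{(2\alpha-2)\Lambda}.
\]
Extend $\varepsilon$ continuously by a constant for $\tau\ge\tau_\infty$. The time $T$ in Theorem \ref{thm1L} does not depend on $\varepsilon$, so $\tau_\infty\le T$ for large $\Lambda$. This gives a global regular solution. As $t\to\infty$, the functions $\xi$ and $q$ converge in $C^1$ to their values at $\tau_\infty$. The remaining assertions follow from \eqref{ent}. \qed

\subsection{Proof of Theorem \ref{thm4}}
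Take $c=1$ and $\rho_0=\bar\rho$. In terms of $\bar W=\bar\Theta^{1+\alpha}$, equation \eqref{profile} is the sublinear Dirichlet problem
\begin{equation}\label{Wbar}
-\Delta\bar W=2(1+\alpha)k_0\bar\rho\,\bar W^{1-a}.
\end{equation}
It has a unique bounded positive solution \cite{BO}. By $W^{2,p}$ estimates and Hopf's lemma, $\bar W$ is a defining function. We take $w_0=\bar W$. Condition \eqref{H2} holds, since $\ell>0$ and $\delta_*+1-2a\ge3/4$.

\emph{Step 1: the coefficient $\varepsilon$.} From $dL/d\tau=\Lambda L^{2\alpha-1}e^{2\alpha\tau}$ we find
\begin{equation}\label{L}
\begin{aligned}
L^{2-2\alpha}&=L_0^{2-2\alpha}+\tfrac{1-\alpha}\alpha\Lambda(e^{2\alpha\tau}-1)&&\text{if }\alpha<1,\\
L&=L_0\exp\big(\tfrac\Lambda2(e^{2\tau}-1)\big)&&\text{if }\alpha=1 .
\end{aligned}
\end{equation}
Let $\Lambda_0=\frac\alpha{1-\alpha}L_0^{2-2\alpha}$ in the first case and $\Lambda_0=2$ in the second. For $\Lambda\ge\Lambda_0$ we have $L\ge L_0e^{\alpha\tau/(1-\alpha)}$ and $L\ge L_0e^{2\tau}$, respectively. In both cases, if $L_0\ge1$,
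\begin{equation}\label{eps}
0<\varepsilon(\tau)\le L_0^{-1}e^{-\tau}\qquad(\tau\ge0).
\end{equation}

\emph{Step 2: the fixed point.} By \eqref{qW} we have $(1+\alpha)(\Theta-\bar\Theta)=\bar W^{-a}q$. Using \eqref{Wbar}, we can write \eqref{exp} as
\begin{equation}\label{pert}
\begin{aligned}
\bar\rho(V_\tau-V)-\dv(\bar W^a\bS\nabla V)&=\dv(\bar W^aG),&G&=\bT-\bS\nabla V,\\
k_0\bar\rho\,\bar W^{-a}(q_\tau-2q)-\Delta q&=\dv H+h,&H&=\bQ-\nabla\bar W-\nabla q,
\end{aligned}
\end{equation}
with $\xi=\id+\int_0^\tau\varepsilon V$.

For the second operator, \eqref{Wbar} says that $\bar W$ is a positive eigenfunction. The lowest eigenvalue is therefore $2(1+\alpha)>2$, and Corollary \ref{cor-long} applies with $c=2$, $\nu=0$ and no correction of the data. For the first operator, choose $\nu\in(0,1)$ so that no eigenvalue lies in $(1,1+\nu]$. Let $\cE$ be the span of the eigenfunctions with eigenvalue at most $1$. Then Corollary \ref{cor-long} applies with $c=1$.

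Consider the closed set of pairs $(V,q)$ such that
\[
\|V\|_{X_\nu}+\|q\|_{X_0}\le r,\qquad q=0\quad\text{and}\quad(\bS\nabla V(0))\vn=0\quad\text{on }\Gamma .
\]
On this set $G(0)\vn=0$, and $\|\nabla\xi-I\|_{\cC_0}\le CL_0^{-1}r$ by \eqref{eps}. The viscous part of $G$ is linear in $\nabla V$, with a coefficient that vanishes at $\nabla\xi=I$, $z=0$. The pressure part contains the factor $\varepsilon\varpi$. Further,
\[
H=(JAA^\top-I)\nabla W+(\Psi'(z)-1)\nabla q+(\Psi(z)-1-z\Psi'(z))\nabla\bar W,
\]
where the last two terms are quadratic in $q$, and $|h|\le C(|\nabla V|^2+\varepsilon|\nabla V|)$. Since $\cC$ is an algebra, we get for small $r$
\[
\|G\|_{\cC_\nu}+\|H\|_{\cC_0}+\|h\|_\infty\le C(r^2+L_0^{-1}).
\]
In the same norms, $(G,H,h)$ is a Lipschitz function of $(V,q)$ with constant $C(r+L_0^{-1})$.

Solve the linear equations \eqref{pert} by Corollary \ref{cor-long}, with $V(0)\in V_0+\cE$ and $q(0)=\bar W\Phi(\Theta_0^{1+\alpha}/\bar W)$. If first $r$ and then $r_*$ are small, this defines a contraction of the set into itself. Its fixed point gives a global regular solution, with $Z=V(0)-V_0$ and $\|Z\|_{C^{1,\sigma}}\le Cr$.

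By \eqref{eps}, $\xi$ converges in $C^1$ to a map close to the identity. By \eqref{ent}, $s=-2c_v\tau+O(1)$. Finally, \eqref{L} gives $\tau=\frac{1-\alpha}\alpha\log t+O(1)$ for $\alpha<1$, and $\tau=\frac12\log\log t+O(1)$ for $\alpha=1$.

\emph{Step 3: spherical symmetry.} In this case $\bar\Theta$ and the fixed point are spherically symmetric, by uniqueness. So $Z$ is a combination of eigenfunctions $\phi=f(|x|)x$ with eigenvalues $\lambda\le1$. We claim that these are multiples of $x$.

Write $\varrho=|x|$. Then $\bS\nabla\phi:\nabla\phi=\frac43\bar\mu\varrho^2f'^2$, so $\lambda=0$ forces $f$ to be constant. If $\lambda>0$, then $\phi$ is orthogonal to $x$, and $f$ changes sign. Choose $\varrho_1\in(0,1)$ with $f(\varrho_1)=0$ and $f\not\equiv0$ on $(0,\varrho_1)$. Testing with $\phi\mathbf 1_{\{\varrho<\varrho_1\}}$ gives
\[
\lambda\int_0^{\varrho_1}\bar\rho\,\varrho^4f^2=\frac43\bar\mu\int_0^{\varrho_1}\varrho^4\bar\Theta^\alpha f'^2 .
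\]
Equation \eqref{profile} reads $-(\varrho^2\bar\Theta^\alpha\bar\Theta')'=2k_0\bar\rho\varrho^2\bar\Theta$. Hence $\bar\Theta'<0$ on $(0,1)$, and
\[
-(\varrho^4\bar\Theta^\alpha\bar\Theta')'=2k_0\bar\rho\varrho^4\bar\Theta-2\varrho^3\bar\Theta^\alpha\bar\Theta'>2k_0\bar\rho\varrho^4\bar\Theta .
\]
Since $f'^2\ge\bar\Theta'(f^2/\bar\Theta)'$, an integration by parts gives
\[
\int_0^{\varrho_1}\varrho^4\bar\Theta^\alpha f'^2>2k_0\int_0^{\varrho_1}\bar\rho\,\varrho^4f^2 .
\]
Therefore $\lambda>\frac83c_v\bar\mu/\bar\kappa\ge1$, which proves the claim.

Thus $Z=\zeta(\Lambda)x$, with $|\zeta|\le Cr<1$. By \eqref{L} and \eqref{eps}, $\varepsilon$ depends continuously on $\Lambda\ge\Lambda_0$ in the norm $\sup_\tau e^{\nu\tau}|\cdot|$. The fixed point, and hence $\zeta$, is then continuous in $\Lambda$. Given $\Lambda\ge\Lambda_0+1$, the intermediate value theorem provides $\Lambda'\in[\Lambda-1,\Lambda+1]$ with $\Lambda'+L_0^{-1}\zeta(\Lambda')=\Lambda$. The global solution constructed with $\Lambda'$ has initial velocity $\Lambda x+L_0^{-1}V_0$, as required. \qed

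\end{document}
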